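\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\leib}{\mathrm{Leib}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\HCE}{\mathrm{H}}
\newcommand{\CE}{\mathrm{C}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lf}{\mathfrak{L}}
\newcommand{\nf}{\mathfrak{N}}
\newcommand{\af}{\mathfrak{A}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Growth of Leibniz cohomology]{On the growth of the cohomology of nilpotent Leibniz algebras}
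\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A32; Secondary 17B56, 16E45}

\keywords{Leibniz cohomology, cohomological non-vanishing, nilpotent Leibniz algebra, solvable Leibniz algebra, exponential growth, periodic cohomology, Poincar\'e series, Weil algebra}

\begin{abstract}
We prove a quantitative Leibniz analogue of Dixmier's non-vanishing theorem over an arbitrary field. The cohomology of a finite-dimensional nilpotent Leibniz algebra with trivial coefficients grows exponentially, unless the algebra is generated by one element. The same holds for every symmetric or anti-symmetric bimodule with a trivial composition factor. For arbitrary bimodules we bound the number of consecutive degrees in which the cohomology can vanish. These results correct and strengthen a non-vanishing theorem of Feldvoss and Wagemann, which we show to be false as stated. We also prove that the trivial cohomology of a non-zero solvable Leibniz algebra is non-zero in every degree, compute the Leibniz cohomology of positively graded Lie algebras in characteristic zero from their Chevalley-Eilenberg cohomology, and settle two conjectures on adjoint cohomology.
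\end{abstract}


\maketitle


\section*{Introduction}

Dixmier \cite{D} proved that the cohomology of a nilpotent Lie algebra with values in a finite-dimensional module either vanishes identically or is non-zero in every degree up to the dimension of the algebra. Feldvoss and Wagemann \cite{FW2} carried the vanishing half of this alternative over to Leibniz algebras. For the other half they state the following in \cite[Theorem 4.4]{FW2}: if $\lf\ne0$ is a nilpotent Leibniz algebra and the space $M^\lf$ of right invariants of a bimodule $M$ differs from its anti-symmetric kernel $M_0$, then $\HL^n(\lf,M)\ne0$ for every $n$. They also show that the one-dimensional Lie algebra has periodic cohomology, and they ask which other Leibniz algebras share this property.

The non-vanishing statement is not true in this generality. In Example A we construct a bimodule over the two-dimensional abelian Lie algebra with $M^\lf\ne M_0$ and $\HL^1(\lf,M)=0$. The purpose of this paper is to show that nevertheless much more than non-vanishing holds. None of our proofs depends on \cite[Theorem 4.4]{FW2} or on its corollaries.

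Our main result is Theorem \ref{main}. Let $\lf\ne0$ be nilpotent, and let $r$ be the dimension of its canonical Lie algebra. If $r\ge2$, then
$$\dim_\F\HL^n(\lf,\F)\ge c\gamma^n\qquad(n\ge0)$$
for some constants $c>0$ and $\gamma>1$. Now let $M$ be any bimodule whose cohomology is non-zero in at least one positive degree. This hypothesis is clearly necessary, and we prove that it follows from $M^\lf\ne M_0$. Then the cohomology of $M$ cannot vanish in $r$ consecutive positive degrees. If $M$ is split in the sense of Section \ref{prelim}, for instance symmetric or anti-symmetric, then $\dim_\F\HL^n(\lf,M)$ is at least a positive constant times $\dim_\F\HL^n(\lf,\F)$ in every positive degree. For $n\ge r^2$ this estimate holds without the splitting assumption if $\lf$ is of Golod type. This class contains all Leibniz algebras with $r\le2$ and all positively graded Lie algebras in characteristic zero. For these algebras we also show that all Poincar\'e series are rational, and we give a closed formula for symmetric coefficients (Theorem \ref{golod}). Finally, non-vanishing with trivial coefficients does not require nilpotency: it holds for every non-perfect Leibniz algebra (Theorem \ref{nonperfect}).

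After some preliminaries, in Section \ref{weil} we express Leibniz cohomology as Tor over a finite-dimensional commutative cochain algebra, a truncated Weil algebra. The twisted differential used there is modeled on the BRST differential of equivariant cohomology \cite{K}. The closest earlier constructions are Pirashvili's spectral sequence \cite{P}, whose groups $\mathrm{HR}_\bullet$ for a Lie algebra are, up to duality and a shift, the reduced cohomology of our algebra, and Mostovoy's description of Leibniz cohomology by differential graded Lie algebras \cite{M}. For abelian extensions of simple Lie algebras, Lodder \cite{L} obtained a formula of the same shape as Theorem \ref{golod}\,(a). Section \ref{growth} contains a growth estimate for Tor. Its method is due to F\'elix, Halperin, and Thomas \cite{FH,FHT1} in rational homotopy theory, and to Gulliksen \cite{G} and Avramov \cite{A} for local rings. We give the proof because we need it for cochain algebras in arbitrary characteristic. The main results are proved in Section \ref{solv}.

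As applications, in Section \ref{appl} we characterize the nilpotent Leibniz algebras with periodic cohomology, and we prove the two conjectures in \cite[Examples C and D]{FW2}.

Throughout, $\F$ is an arbitrary field. Leibniz algebras are non-zero finite-dimensional left Leibniz algebras, and their modules and bimodules are finite dimensional unless stated otherwise. Cochain algebras are graded commutative, with odd elements of square zero, and we use the Koszul sign rule. For sequences of non-negative numbers, $a_n\asymp a_n'$ means that $c^{-1}a_n\le a_n'\le ca_n$ for some constant $c\ge1$ and all $n$.


\section{Preliminaries}\label{prelim}

We refer to \cite{F} and \cite[Sections 1 and 3]{FW2} for the basic facts recalled here. Let $\lf$ be a Leibniz algebra, so that $x(yz)=(xy)z+y(xz)$ for all $x,y,z\in\lf$. The span $\leib(\lf)$ of the squares is a proper ideal. We always write
$$\gf:=\lf/\leib(\lf),\qquad r:=\dim_\F\gf\ge1,\qquad b_n:=\dim_\F\HL^n(\lf,\F),$$
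and we denote the projection onto the Lie algebra $\gf$ by $\pi$. Left $\lf$-modules are the same as $\gf$-modules.

An {\em $\lf$-bimodule\/} is a vector space $M$ with operators $\lambda_x(m)=x\cdot m$ and $\rho_x(m)=m\cdot x$, linear in $x\in\lf$, such that
\begin{equation}\label{bimod}
\lambda_{xy}=[\lambda_x,\lambda_y],\qquad\rho_{xy}=[\lambda_x,\rho_y],\qquad\rho_y(\lambda_x+\rho_x)=0.
\end{equation}
The sum $M_0$ of the images of the $\lambda_x+\rho_x$ and the intersection $M^\lf$ of the kernels of the $\rho_x$ are subbimodules, and $M_0\subseteq M^\lf$. A left module $N$ gives rise to a symmetric bimodule $N_s$, where $\rho=-\lambda$, and to an anti-symmetric bimodule $N_a$, where $\rho=0$.

The cohomology $\HL^\bullet(\lf,M)$ of \cite{LP} is that of the complex $\CL^n(\lf,M):=\Hom_\F(\lf^{\otimes n},M)$ with
\begin{align*}
(\dl f)(x_1,\dots,x_{n+1})={}&\sum_{j=1}^n(-1)^{j+1}x_j\cdot f(\dots,\hat x_j,\dots)+(-1)^{n+1}f(x_1,\dots,x_n)\cdot x_{n+1}\\
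&+\sum_{i<j}(-1)^if(\dots,\hat x_i,\dots,x_{j-1},x_ix_j,x_{j+1},\dots).
\end{align*}
We call $M$ {\em acyclic\/} if $\HL^n(\lf,M)=0$ for every $n\ge1$. Let $\theta_x$ be the natural left action of $x\in\lf$ on cochains, which commutes with $\dl$ and depends only on $\pi(x)$. Let $\iota_x$ be the insertion of $x$ as the first argument. On cochains of positive degree one has the Cartan identities
\begin{equation}\label{cartan}
[\theta_x,\theta_y]=\theta_{xy},\qquad[\theta_x,\iota_y]=\iota_{xy},\qquad\dl\iota_x+\iota_x\dl=\theta_x.
\end{equation}

We call a left submodule $N$ of $M$ {\em admissible\/} if $M_0\subseteq N\subseteq M^\lf$. In this case let $D(M,N)$ be the complex obtained from $\CL^\bullet(\lf,M)$ by replacing the term $M$ in degree zero by $M/N$. Its cohomology is $M^\lf/N$ in degree zero and $\HL^n(\lf,M)$ in degree $n\ge1$. Since $\iota_x\dl m=-m\cdot x\equiv x\cdot m$ modulo $N$, the identities (\ref{cartan}) hold on all of $D(M,N)$. In particular, $\theta$ acts trivially on its cohomology.

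We say that $M$ is {\em split\/} if $M=N\oplus S$ as a left module for some admissible $N$. Symmetric bimodules ($N=0$) and anti-symmetric bimodules ($N=M$) are split. By (\ref{bimod}), the map
$$\phi:S\to\Hom_\F(\lf,N),\qquad\phi(m)(x):=x\cdot m+m\cdot x,$$
is a homomorphism of left modules. We regard it as a complex $K$ in degrees $0$ and $1$.

\begin{lem}\label{cone}
If $M=N\oplus S$ is split, then $D(M,N)$ is isomorphic to the total complex of $\CL^\bullet(\lf,K_s)$.
\end{lem}

\begin{proof}
Separating the last argument identifies $\CL^n(\lf,N_a)$ with $\CL^{n-1}(\lf,\Hom_\F(\lf,N)_s)$ for $n\ge1$, compatibly with $\dl$ (cf.\ \cite[Lemma 1.4\,(b)]{FW1}). If $f\in\CL^n(\lf,M)$ has values in $S$, then $m\cdot x=-x\cdot m+\phi(m)(x)$ shows that $\dl f$ is the sum of the coboundary of $f$ in $\CL^\bullet(\lf,S_s)$ and $(-1)^{n+1}\phi\circ f$.
\end{proof}

In particular, $\HL^{n+1}(\lf,\F)\cong\HL^n(\lf,\lf^*_s)$. If $\lf$ is nilpotent, then all composition factors of $\lf^*$ are trivial, and the long exact cohomology sequence yields
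\begin{equation}\label{step}
b_{n+1}\le(\dim_\F\lf)\,b_n.
\end{equation}

We write $\CE(\gf,N)$ for the Chevalley-Eilenberg complex of a $\gf$-module $N$, and $p_N(t):=\sum_n\dim_\F\HCE^n(\gf,N)t^n$. If $\gf$ is nilpotent, then $N$ has a functorial Fitting decomposition $N=N^\nil\oplus N'$, where all composition factors of $N^\nil$ and none of those of $N'$ are trivial. We use Dixmier's results \cite[Th\'eor\`emes 1 and 2]{D} in the following form, which holds over any field by extension of scalars.

\begin{thm}[Dixmier]\label{dix}
Let $\gf$ be a nilpotent Lie algebra of dimension $r$, and let $N$ be a $\gf$-module. Then $\HCE^\bullet(\gf,N')=0$. If $N^\nil\ne0$, then $\HCE^r(\gf,N)\ne0$ and $\dim_\F\HCE^n(\gf,N)\ge2$ for $0<n<r$.
\end{thm}


\section{The truncated Weil algebra of a Leibniz algebra}\label{weil}

Let $\lf$ be any Leibniz algebra. Put $\gf^*$ in degree $1$ and $\lf^*$ in degree $2$, and set
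$$W:=\Lambda\gf^*\oplus J,\qquad J:=\Lambda\gf^*\otimes\lf^*,\qquad J^2=0.$$
Let $\dl_{\rm CE}$ be the Chevalley-Eilenberg differential on $W=\CE(\gf,\F)\oplus\CE(\gf,\lf^*)$. Let $\delta$ be the derivation of degree one with $\delta\xi=\xi\circ\pi\in\lf^*$ for $\xi\in\gf^*$ and $\delta(\lf^*)=0$. Set $\dl:=\dl_{\rm CE}+\delta$. For $\alpha\in\Lambda^2\gf^*$ and $u\in\lf^*$, the component of $\dl(\alpha+u)$ in $\gf^*\otimes\lf^*$ is
\begin{equation}\label{deg2}
(\pi x,y)\mapsto-\alpha(\pi x,\pi y)-u(xy).
\end{equation}
This shows that $\dl^2\xi=0$ for $\xi\in\gf^*$. On $J$ we have $\dl=\dl_{\rm CE}$. Hence $W$ is a cochain algebra concentrated in degrees at most $r+2$, and the ideal $J$ gives the exact sequence
\begin{equation}\label{les}
\cdots\to\HCE^n(W)\to\HCE^n(\gf,\F)\stackrel{\delta}{\to}\HCE^{n-1}(\gf,\lf^*)\to\HCE^{n+1}(W)\to\cdots.
\end{equation}

\begin{lem}\label{HW}
One has $\HCE^1(W)=\HCE^2(W)=0$. If $\lf$ is nilpotent, then $\HCE^{r+2}(W)\ne0$, and if in addition $r\ge2$, then $\HCE^{r+1}(W)\ne0$.
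\end{lem}

\begin{proof}
Since $\delta$ is injective on $\gf^*$, we have $\HCE^1(W)=0$. Let $\alpha+u$ be a $2$-cocycle. Taking $y=x$ in (\ref{deg2}) shows that $u$ vanishes on $\leib(\lf)$, so $u=\delta\xi$ for some $\xi\in\gf^*$. After subtracting $\dl\xi$ we have $u=0$, and then (\ref{deg2}) gives $\alpha=0$.

By (\ref{les}), $\HCE^{r+2}(W)\cong\HCE^r(\gf,\lf^*)$, and $\HCE^{r+1}(W)$ is the quotient of $\HCE^{r-1}(\gf,\lf^*)$ by a subspace of dimension at most one. Now apply Theorem \ref{dix}.
\end{proof}

Let $N$ be admissible in $M$, and let $D:=D(M,N)$. Choose dual bases $(e_a)$, $(\xi^a)$ of $\gf$, $\gf^*$ and $(x_i)$, $(u^i)$ of $\lf$, $\lf^*$. In the differential graded algebra $W\otimes\End_\F(D)$ consider
$$\Theta:=\sum_a\xi^a\otimes\theta_{e_a},\qquad I:=\sum_iu^i\otimes\iota_{x_i},\qquad\Psi:=\sum_iu^i\otimes\theta_{x_i}.$$
By (\ref{cartan}), we have $\Theta^2=\sum_{a<b}\xi^a\xi^b\otimes\theta_{[e_a,e_b]}$ and $\Theta I+I\Theta=\sum_{a,i}\xi^au^i\otimes\iota_{e_a\cdot x_i}$, and therefore
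$$\dl\Theta=-\Theta^2+\Psi,\qquad\dl I=-(\Theta I+I\Theta)+\Psi.$$
Moreover, $I^2=0$ because $J^2=0$. Hence $\tau:=\Theta-I$ satisfies $\dl\tau+\tau^2=0$. Adding $\tau$ to the differential of $W\otimes D$ thus defines a differential graded $W$-module $\E=\E(M,N)$.

\begin{pro}\label{twist}
With this notation the following statements hold:
\begin{enumerate}
\item[{\rm(a)}] There is a first quadrant spectral sequence
$$E_2^{p,q}=\HCE^p(W)\otimes\HCE^q(D)\Longrightarrow\HCE^{p+q}(\E).$$
\item[{\rm(b)}] $\HCE^n(\E)=0$ for $n>r+1$, and $\sum_n(-1)^n\dim_\F\HCE^n(\E)=0$.
\item[{\rm(c)}] If $N=0$, then the projection $\E\to(W/J)\otimes D^0=\CE(\gf,M)$ is a quasi-isomorphism of $W$-modules.
\end{enumerate}
\end{pro}

\begin{proof}
(a): Filter by the degree in $W$. Then $E_1=W\otimes\HCE(D)$, and the differential on $E_1$ is that of $W$ because $\theta$ acts trivially on $\HCE(D)$.

(b): Give $\Lambda^p\gf^*\otimes D^q$ the weight $p+2q$, and give $\Lambda^p\gf^*\otimes\lf^*\otimes D^q$ the weight $p+2q+2$. Then $I$ preserves the weight, and all other components of the differential raise it. Up to sign, $I$ is the identity of $\Lambda\gf^*$ tensored with the map $D^q\to\lf^*\otimes D^{q-1}$, $f\mapsto\sum_iu^i\otimes\iota_{x_i}f$. This map is bijective for $q\ge2$, and it is surjective with kernel $\Hom_\F(\lf,N)$ for $q=1$. So the first page of the spectral sequence of the weight filtration is
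$$\Lambda\gf^*\otimes\bigl(M/N\oplus\Hom_\F(\lf,N)\bigr),$$
where the two summands have degrees $0$ and $1$. It vanishes in degrees greater than $r+1$, and its Euler characteristic is zero since $r\ge1$.

(c): The kernel $J\otimes D+W\otimes D^{>0}$ is a differential graded submodule. For $N=0$ the computation in (b) shows that its first page is zero.
\end{proof}

By a {\em model\/} we mean a cochain subalgebra $B\subseteq W$ with $B^1=B^2=0$ whose inclusion is a quasi-isomorphism. By Lemma \ref{HW}, one obtains a model by taking $B=\F\oplus B^3\oplus W^{\ge4}$, where $B^3$ is a complement of $\dl W^2$ in $W^3$. Let $R=B\otimes T\to\F$ be a minimal semifree resolution over a model $B$, so that $\dl R\subseteq B^+R$ and $T\cong\Tor^B(\F,\F)$. The graded space $T$ is non-negatively graded of finite type, with $T^0=\F$. Recall that $-\otimes_BR$ preserves quasi-isomorphisms and computes $\Tor^B(-,\F)$ (see \cite[\S6]{FHT2}).

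\begin{thm}\label{tor}
Let $B$ be a model, and let $N$ be admissible in $M$. Then
$$\HCE(D(M,N))\cong\Tor^B(\E(M,N),\F).$$
If $M=N\oplus S$ is split, then also $\HCE(D(M,N))\cong\Tor^B(\CE(\gf,K),\F)$, where $\CE(\gf,K)$ denotes the total complex.
\end{thm}

\begin{proof}
The $W$-module $\widetilde W:=W\otimes_BR$ is quasi-isomorphic to $R$, so $\HCE(\widetilde W)=\F=\widetilde W^0$. The complex $\E\otimes_BR$ is $\widetilde W\otimes D$ with its differential twisted by $\tau$. Filtering by the degree in $\widetilde W$ gives $E_2=\HCE(\widetilde W)\otimes\HCE(D)$, as in Proposition \ref{twist}\,(a). Hence the projection $\E\otimes_BR\to D$ is a quasi-isomorphism.

In particular, for every left module $U$ we have natural quasi-isomorphisms
$$\CL^\bullet(\lf,U_s)\leftarrow\E(U_s,0)\otimes_BR\to\CE(\gf,U)\otimes_BR.$$
Applying them to both terms of $K$ and using Lemma \ref{cone} gives the second assertion.
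\end{proof}


\section{Growth of Tor over a finite-dimensional cochain algebra}\label{growth}

In this section $B$ is any finite-dimensional cochain algebra with $B^0=\F$ and $B^1=B^2=0$. We set $T:=\Tor^B(\F,\F)$ and fix $s\ge2$ with $(B^+)^s=0$. The arguments are adapted from \cite{FH,FHT1,G,A}.

For a graded set $Y$, let $\Lambda Y$ be the tensor product of the polynomial algebra on its even elements and the exterior algebra on its odd elements. Let $\Lambda^lY$ be the span of the monomials of length $l$. There is a quasi-isomorphism of cochain algebras
$$A:=\Lambda Y\to B\qquad\mbox{with}\qquad\dl Y\subseteq\Lambda^{\ge2}Y,$$
where $Y$ is finite in each degree and concentrated in degrees at least $3$. Indeed, the usual construction \cite[\S12]{FHT2}, which adjoins variables degree by degree to remove the cokernel and the kernel in cohomology, works over every field.

We call $Z\subseteq Y$ {\em closed\/} if the ideal of $A$ generated by $Y\setminus Z$ is stable under $\dl$. In this case $\Lambda Z$ is a quotient cochain algebra of $A$. For example, the set $Y^{\ge k}$ of variables of degree at least $k$ is closed. Let $X:=\{x_y\mid y\in Y\}$ with $|x_y|=|y|-1$. As in \cite{T}, angular brackets denote the adjunction of exterior variables in odd degrees and divided power variables in even degrees.

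\begin{lem}\label{closure}
One has $T\cong\F\langle X\rangle$ as graded vector spaces. If $Z\subseteq Y$ is closed, then every product of $s$ classes of positive degree in $\HCE(\Lambda Z)$ is zero.
\end{lem}

\begin{proof}
Well-order $Y$ by listing first $Y\setminus Z$ and then $Z$, each by increasing degree, and order $X$ accordingly. Then $\dl y$ lies in the ideal generated by the variables preceding $y$. So $y$ is a cocycle in the quotient $A_y$ of $A$ by this ideal.

We recursively construct surjective quasi-isomorphisms $A\langle x_v\mid v<y\rangle\to A_y$. Given such a map, lift $y$ to a cocycle $z$ and adjoin $x_y$ with $\dl x_y=z$. Both maps
$$A\langle x_v\mid v\le y\rangle\to A_y\langle x_y\rangle\to A_y/(y)$$
are quasi-isomorphisms. For the first one, filter by the powers of $x_y$. For the second one, filter by the degree in $(\Lambda y)\langle x_y\rangle$, whose cohomology is $\F$. At limit stages we take direct limits. We arrive at a semifree resolution $A\langle X\rangle$ of $\F$ over $A$, and hence at a semifree resolution $B\langle X\rangle:=B\otimes_AA\langle X\rangle$ over $B$.

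By induction, the linear part of $\dl x_y$ is $y$ plus a combination of earlier elements of $Y$. Indeed, the linear parts of the $\dl x_v$ with $v<y$ are then linearly independent, so $\dl z=0$ excludes linear terms $x_v$ from $z$.

For each $x\in X$ there is an $A$-linear derivation $\vartheta_x$ of $A\langle X\rangle$ of degree $-|x|$ that is compatible with divided powers, commutes with $\dl$ in the graded sense, maps $x$ to $1$, and kills the variables preceding $x$. To extend it to a later variable $x'$, we only need the cocycle $\vartheta_x(\dl x')$ to be a coboundary. In positive degree this is automatic. In degree zero this cocycle vanishes, since all elements of $X$ occurring in $\dl x'$ then have degree less than $|x|$.

We claim that every coboundary of $B\langle X\rangle$ lies in $B^+\langle X\rangle$. Otherwise, choose a coboundary $w$ of least degree whose image $\overline w\in\F\langle X\rangle$ is non-zero. Its degree is positive. If $x$ is the last variable occurring in $\overline w$, then $\vartheta_x(w)$ is a coboundary of smaller degree with image $\partial\overline w/\partial x\ne0$, a contradiction.

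Hence the resolution is minimal, and $T\cong\F\langle X\rangle$. Moreover, every cocycle of positive degree in $B\langle X\rangle$ lies in $B^+\langle X\rangle$, so any product of $s$ of them is zero. This applies in particular to the subalgebra $B\langle x_v\mid v\notin Z\rangle$, whose cohomology algebra is isomorphic to $\HCE(\Lambda Z)$ by construction.
\end{proof}

\begin{lem}\label{infinite}
Let $m$ be maximal with $\HCE^m(B)\ne0$. If $\HCE^{m-1}(B)\ne0$, then $Y$ contains infinitely many variables of odd degree.
\end{lem}

\begin{proof}
Take $Z=Y$ in the preceding proof. Let $A^\vee$ be the graded dual of $A$, and set $P:=A^\vee\otimes_AA\langle X\rangle=A^\vee\otimes T$. The quotient of $P$ by its subcomplex $A^\vee$ has an increasing filtration with factors $A^\vee\otimes T^q$, $q\ge2$. So it has no cohomology in degrees below $2-m$. It follows that $\HCE^{-m}(P)$ and $\HCE^{1-m}(P)$ are non-zero.

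Suppose that $Y$ is finite. By minimality, the differential of $P$ lowers the word length in $A^\vee$. Let $\dl'$ be its component that lowers it by exactly one. The word length filtration is bounded below and exhaustive, so $\dim_\F\HCE(P)\le\dim_\F\HCE(P,\dl')$.

The elements $\dl y$ and $\dl x_y-y$ involve only variables $v$ and $x_v$ with $v<y$. So we can recursively give $y$ and $x_y$ a common positive weight that exceeds the weight of every monomial in these two elements. Give dual monomials the opposite weight. Then $\dl'$ does not increase the weight, and its weight-preserving part $\dl''$ is induced by $x_y\mapsto y$. As $P$ is finite dimensional in each fixed degree and word length, we obtain $\dim_\F\HCE(P,\dl')\le\dim_\F\HCE(P,\dl'')$.

Now $(P,\dl'')$ is the tensor product of the complexes $(\Lambda y)^\vee\otimes\F\langle x_y\rangle$, and each of them has one-dimensional cohomology. Indeed, for odd $y$ the module $(\Lambda y)^\vee$ is free of rank one, and for even $y$ multiplication by $y$ is surjective on it with one-dimensional kernel. Thus $\dim_\F\HCE(P)\le1$, a contradiction.

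Hence $Y$ is infinite. If it had only finitely many odd elements, then for large $k$ the algebra $\Lambda Y^{\ge k}\ne\F$ would be a polynomial algebra with zero differential, contrary to Lemma \ref{closure}.
\end{proof}

\begin{thm}\label{exp}
Under the hypothesis of Lemma \ref{infinite}, there are a positive integer $a$ and constants $c>0$, $\gamma>1$ such that $\sum_{j=0}^{a-1}\dim_\F T^{n+j}\ge c\gamma^n$ for all large $n$.
\end{thm}

\begin{proof}
Call a subset of $Y$ a {\em cluster\/} if its degrees lie in an interval $[k,2k-2]$. We first show that there are arbitrarily large clusters. Suppose that none has more than $C$ elements. Choose odd variables $y_1,y_2,\dots$ with $|y_j|>|y_1|+\dots+|y_{j-1}|$. Call a finite set $e$ of indices {\em bad\/} if $\prod_{i\in e}y_i$ occurs in $\dl v$ for some $v\in Y$. Then $e$ has at least two elements, $|v|$ determines $e$, and $|y_j|\le|v|\le2|y_j|-2$ for $j=\max e$. So at most $C$ bad sets have a given maximum.

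Join the two largest elements of each bad set by an edge. Every index is joined to at most $C$ smaller ones, so the resulting graph can be colored with $C+1$ colors. Choose $s$ indices of the same color. They contain no bad set. Hence the corresponding variables form a closed set $Z$, and $\Lambda Z$ has zero differential. Their product is non-zero, which contradicts Lemma \ref{closure}.

Next, let $Z$ be a cluster with $z\ge s$ elements, least degree $k$, and greatest degree $k'$. For degree reasons its elements are cocycles in $\Lambda Y^{\ge k}$. By Lemma \ref{closure}, each element of $\Lambda^sZ$ is a coboundary there, and thus lies in the ideal generated by the $\dl v$. Set the variables outside $Z$ equal to zero, and let $(\dl v)_l$ be the component of $\dl v$ in $\Lambda^lZ$. We obtain
$$\Lambda^sZ=\sum_{l=2}^s\sum_{v\in Z_l}\Lambda^{s-l}Z\cdot(\dl v)_l,\qquad Z_l:=\{v\in Y\mid(\dl v)_l\ne0\}.$$
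The degrees in $Z_l$ lie in $[lk-1,lk'-1]$, so $Z_l$ is again a cluster. If $z_l$ is its cardinality, then
$$(z/s)^s\le\binom zs\le\sum_{l=2}^sz_lz^{s-l}.$$
With $\varepsilon:=s^{-s-1}$ it follows that $z_l\ge\varepsilon z^l$, and hence $\varepsilon z_l\ge(\varepsilon z)^l$, for some $2\le l\le s$.

Start with a cluster such that $\varepsilon z\ge2$, let $k_0$ be its greatest degree, and iterate. We obtain integers $1=p_0<p_1<\cdots$ with $p_{i+1}\le sp_i$ such that $Y$ has at least $2^{p_i}$ elements of degree at most $p_ik_0$. Since $T\cong\F\langle X\rangle$, this gives
$$\sum_{i\le n}\dim_\F T^i\ge2^{n/(sk_0)}\qquad(n\ge k_0).$$
Finally, $X$ contains a variable of some even degree $a$, so $\dim_\F T^{i+a}\ge\dim_\F T^i$ for all $i$. Therefore the sum in the assertion is at least $2^{n/(sk_0)}/(n+1)$.
\end{proof}


\section{Cohomology of solvable Leibniz algebras}\label{solv}

We begin with the results that do not need nilpotency. The first one extends the assertion of \cite[Corollary 4.5]{FW2} from nilpotent to non-perfect Leibniz algebras.

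\begin{thm}\label{nonperfect}
If $\lf\lf\ne\lf$, in particular if $\lf$ is solvable, then $\HL^n(\lf,\F)\ne0$ for every non-negative integer $n$.
\end{thm}

\begin{proof}
Choose $\xi\in\lf^*$ and $x\in\lf$ with $\xi(\lf\lf)=0$ and $\xi(x)=1$. Extend scalars to $\F(t)$, and let $U$ be the one-dimensional left module with character $t\xi$. On $\Hom(\lf^{\otimes n},U)$ the operator $\theta_x$ is the sum of $t\cdot\id$ and a matrix over $\F$, so it is invertible. By (\ref{cartan}), both $U_s$ and $U_a$ are acyclic. The ranks $s_n$ and $a_n$ of their coboundary operators in degree $n$ therefore satisfy
$$s_n+s_{n-1}=a_n+a_{n-1}=(\dim_\F\lf)^n\qquad(n\ge1).$$
As $s_0=1$ and $a_0=0$, we get $s_n-a_n=(-1)^n$. Both operators are polynomial in $t$ and specialize at $t=0$ to the coboundary operator with trivial coefficients. Since the rank cannot increase under specialization, for $n\ge1$ we conclude that
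$$b_n\ge(\dim_\F\lf)^n-\min\{s_n,a_n\}-\min\{s_{n-1},a_{n-1}\}=1.$$
Of course $b_0=1$.
\end{proof}

Next, we show that acyclicity is decided in the first $r$ degrees.

\begin{thm}\label{first}
If $M$ is an $\lf$-bimodule with $\HL^n(\lf,M)=0$ for $1\le n\le r$, then $M$ is acyclic.
\end{thm}

\begin{proof}
Take $N=M^\lf$, so that $\HCE^q(D)=0$ for $q\le r$. By Proposition \ref{twist}\,(a), $\HCE^n(\E)=0$ for $n\le r$. Part (b) then gives $\HCE(\E)=0$. If $q$ were minimal with $\HCE^q(D)\ne0$, then $E_2^{0,q}\ne0$ would survive to $E_\infty$, which is impossible.
\end{proof}

We say that $\lf$ is {\em of Golod type\/} if $\delta:\HCE^n(\gf,\F)\to\HCE^{n-1}(\gf,\lf^*)$ is injective for every $n\ge1$. The name reflects the analogy between Theorem \ref{golod} and the Poincar\'e series of Golod rings (see \cite{A}).

\begin{pro}\label{classes}
Every Leibniz algebra with $r\le2$ is of Golod type. So is every Lie algebra over a field of characteristic zero that is graded by the positive integers.
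\end{pro}

\begin{proof}
The first assertion follows from (\ref{les}) and Lemma \ref{HW}. For the second one, let $\partial$ be the derivation of $\gf$ that multiplies homogeneous elements by their weight. The map
$$\kappa:\CE^{n-1}(\gf,\gf^*)\to\CE^n(\gf,\F),\qquad\alpha\otimes u\mapsto(u\circ\partial)\wedge\alpha,$$
is the cup product with the cocycle $\partial\in\CE^1(\gf,\gf)$, so it passes to cohomology. The composition $\kappa\delta$ multiplies a homogeneous form by its total weight. Hence it is invertible on $\HCE^n(\gf,\F)$ for $n\ge1$.
\end{proof}

In characteristic zero this covers two-step nilpotent and free nilpotent Lie algebras, as well as the nilradicals of parabolic subalgebras.

\begin{thm}\label{golod}
Let $\lf$ be of Golod type, and set $\Delta(t):=p_\F(t)-t\,p_{\lf^*}(t)$.
\begin{enumerate}
\item[{\rm(a)}] For every left $\lf$-module $U$ one has
$$\sum_{n\ge0}\dim_\F\HL^n(\lf,U_s)\,t^n=\frac{p_U(t)}{\Delta(t)}.$$
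\item[{\rm(b)}] For every $\lf$-bimodule $M$, the series $\Delta(t)\sum_{n\ge0}\dim_\F\HL^n(\lf,M)\,t^n$ is a polynomial of degree at most $r+1$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{les}), there is a graded space $V\subseteq J$ of cocycles that maps isomorphically onto $\HCE^{>0}(W)$. The numbers $v_j:=\dim_\F V^j$ satisfy
$$1-\sum_{j=3}^{r+2}v_jt^{j-1}=\Delta(t).$$
Since $J^2=0$, the algebra $B:=\F\oplus V$ is a model with zero differential and $V^2=0$. From the exact sequence of $B$-modules $0\to V\to B\to\F\to0$ we get $T^n\cong(T\otimes V)^{n+1}$ for $n\ge1$. So $T$ has Poincar\'e series $1/\Delta(t)$. As $V$ annihilates $\CE(\gf,U)$, Theorem \ref{tor} yields $\HL^\bullet(\lf,U_s)\cong\HCE^\bullet(\gf,U)\otimes T$. This proves (a).

For (b) take $N=M^\lf$, and apply $\Tor^B(\E,-)$ to the same short exact sequence. By Theorem \ref{tor}, the result is the exact sequence
\begin{equation}\label{gysin}
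(\HCE(D)\otimes V)^n\to\HCE^n(\E)\to\HCE^n(D)\to(\HCE(D)\otimes V)^{n+1}\to\HCE^{n+1}(\E).
\end{equation}
Set $h_n:=\dim_\F\HCE^n(D)$. Then Proposition \ref{twist}\,(b) shows that
\begin{equation}\label{rec}
h_n\ge\sum_{j=3}^{r+2}v_jh_{n+1-j}\quad\mbox{for }n\ge r+1,\mbox{ with equality for }n\ge r+2.
\end{equation}
The equalities involve only positive degrees, and they prove (b).
\end{proof}

We can now extend the periodicity found in \cite[Theorem 4.3]{FW2} for the one-dimensional Lie algebra.

\begin{cor}\label{constant}
If $r=1$, then for every $\lf$-bimodule $M$ the dimension of $\HL^n(\lf,M)$ is the same for all positive integers $n$. Moreover, $b_n=1$ for all $n\ge0$.
\end{cor}

\begin{proof}
Here $\lf\lf=\leib(\lf)$ has codimension one, so $p_\F(t)=p_{\lf^*}(t)=1+t$ and $\Delta(t)=1-t^2$. Theorem \ref{golod}\,(a) gives $b_n=1$, and (\ref{rec}) gives $h_n=h_{n-2}$ for $n\ge3$. Since $\HCE^0(D)=0$, the sequence (\ref{gysin}) shows that $\HCE^n(\E)\cong\HCE^n(D)$ for $n\le2$. Hence $h_1=h_2$ by Proposition \ref{twist}\,(b).
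\end{proof}

We turn to nilpotent algebras. The following is a quantitative version of Dixmier's induction over ideals of codimension one. Theorem \ref{tor} allows us to carry it out in the Chevalley-Eilenberg complex.

\begin{pro}\label{compare}
Let $\lf$ be nilpotent, let $B$ be a model, and let $T=\Tor^B(\F,\F)$. Then
$$b_n\asymp\dim_\F T^n+\dim_\F T^{n-1}+\dots+\dim_\F T^{n-r}.$$
If $M=N\oplus S$ is split and $Q\subseteq\{0,1\}$ is the set of those $q$ for which $\HCE^q(K)$ has a trivial composition factor, then
$$\dim_\F\HL^n(\lf,M)\asymp\sum_{q\in Q}b_{n-q}\qquad(n\ge1).$$
\end{pro}

\begin{proof}
By Theorem \ref{tor}, we have to estimate the cohomology of $\CE(\gf,K)\otimes_BR$. By Theorem \ref{dix}, we may replace $K$ by $K^\nil$. Choose ideals $0=\gf_0\subset\dots\subset\gf_r=\gf$ with $\dim_\F\gf_i=i$. Then $C_i:=\CE(\gf_i,K)$ is a $B$-module via $B\to\CE(\gf,\F)\to\CE(\gf_i,\F)$. Set $G_i:=C_i\otimes_BR=C_i\otimes T$. Since $R$ is minimal, $\HCE(G_0)=\HCE(K)\otimes T$.

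Let $i\ge1$. Choose $x\in\gf_i\setminus\gf_{i-1}$, and let $\xi\in\gf_i^*$ vanish on $\gf_{i-1}$ with $\xi(x)=1$. Then $\xi$ is a cocycle, and $G_i=G_{i-1}\oplus\xi G_{i-1}$ as a graded space. The second summand is the kernel of the restriction $G_i\to G_{i-1}$, and it is a shifted copy of the complex $G_{i-1}$. On the first summand the differential has the form $g\mapsto\dl g+\xi\nu(g)$, and $\nu$ induces the connecting homomorphism.

We have $\nu=\theta_x\otimes\id_T+\nu'$, where $\theta_x$ is the natural action of $x$ on $C_{i-1}$, and $\nu'$ comes from the differential of $R$ and strictly lowers the degree in $T$. The operator $\theta_x$ is nilpotent. In each degree of $G_{i-1}$ at most $r+1$ different degrees of $T$ occur. Hence $\nu^e=0$ for an exponent $e$ that does not depend on the degree. On a space of dimension $h$, the kernel and the cokernel of such an operator have dimension between $h/e$ and $h$. The long exact sequence thus yields
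$$\dim_\F\HCE^n(G_i)\asymp\dim_\F\HCE^n(G_{i-1})+\dim_\F\HCE^{n-1}(G_{i-1}).$$
By induction, $\dim_\F\HCE^n(G_r)\asymp\sum_{q\in Q}\sum_{j=0}^r\dim_\F T^{n-q-j}$. The case $M=\F$, $N=0$ is the first assertion, and the second one follows.
\end{proof}

We are now ready to prove the main result.

\begin{thm}\label{main}
Let $\lf$ be a non-zero finite-dimensional nilpotent left Leibniz algebra over a field $\F$, let $r:=\dim_\F\lf/\leib(\lf)$, and let $b_n:=\dim_\F\HL^n(\lf,\F)$.
\begin{enumerate}
\item[{\rm(a)}] If $r=1$, then $b_n=1$ for every $n\ge0$. If $r\ge2$, then there are constants $c>0$ and $\gamma>1$ such that $b_n\ge c\gamma^n$ for every $n\ge0$.
\item[{\rm(b)}] A finite-dimensional $\lf$-bimodule $M$ with $M^\lf\ne M_0$ is not acyclic.
\end{enumerate}
Moreover, for every finite-dimensional $\lf$-bimodule $M$ that is not acyclic, the following statements hold:
\begin{enumerate}
\item[{\rm(c)}] Among any $r$ consecutive positive integers there is an $n$ with $\HL^n(\lf,M)\ne0$.
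\item[{\rm(d)}] If $M$ is split, then there is a constant $c_M>0$ such that $\dim_\F\HL^n(\lf,M)\ge c_Mb_n$ for every $n\ge1$.
\item[{\rm(e)}] If $\lf$ is of Golod type, then there is a constant $c_M>0$ such that $\dim_\F\HL^n(\lf,M)\ge c_Mb_n$ for every $n\ge r^2$.
\end{enumerate}
\end{thm}

\begin{proof}
For $r=1$, parts (a), (c), (d), and (e) follow from Corollary \ref{constant}. In the proofs of these parts we assume that $r\ge2$.

(a): By Lemma \ref{HW}, Theorem \ref{exp} applies to any model, with $m=r+2$. By Proposition \ref{compare} and (\ref{step}), the sum $\sum_{j=0}^{a-1}\dim_\F T^{n+j}$ is at most a constant times $b_n$. This proves the estimate for large $n$. By Theorem \ref{nonperfect}, it holds for all $n$ after decreasing $c$.

(b): Suppose that $M$ is acyclic, and take $N=M_0$. Then the spectral sequence of Proposition \ref{twist} has a single row, so
$$\HCE^{r+2}(W)\otimes M^\lf/M_0\cong\HCE^{r+2}(\E)=0.$$
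Lemma \ref{HW} gives $M^\lf=M_0$.

(c): Take $N=M^\lf$, and set $h_n:=\dim_\F\HCE^n(D)$. Suppose that $q\ge0$ is minimal with $h_{q+1}=\dots=h_{q+r}=0$. By Theorem \ref{first} we have $q\ge1$, and so $h_q\ne0$. By Lemma \ref{HW}, $E_2^{r+1,q}\ne0$. The differentials leaving this position on the pages $E_k$ with $k\ge2$ end in columns beyond $r+2$, so they vanish. Those arriving there start in $E_k^{r+1-k,q+k-1}$ with $2\le k\le r+1$, and these spaces are zero by assumption. Hence $\HCE^{r+1+q}(\E)\ne0$, contrary to Proposition \ref{twist}\,(b).

(d): Since $M$ is not acyclic, the set $Q$ in Proposition \ref{compare} is not empty. The assertion follows from that proposition and (\ref{step}).

(e): By Lemma \ref{HW} and (\ref{rec}), we have $h_n\ge h_{n-r}+h_{n-r-1}$ for $n\ge r+1$. By Theorem \ref{first}, $h_q\ne0$ for some $1\le q\le r$. Every integer that is at least $r(r-1)$ is a non-negative integral combination of $r$ and $r+1$. Hence $h_n\ne0$ for $n\ge r^2$. Choose $c_M>0$ with $h_n\ge c_Mb_n$ for $r^2\le n\le r^2+r$. Both sequences satisfy the recursion in (\ref{rec}), whose coefficients are non-negative, so the inequality persists for all larger $n$.
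\end{proof}

The next example shows that \cite[Theorem 4.4]{FW2} fails as stated. It also shows that the splitting hypothesis in (d) cannot be omitted, and that (c) is best possible for $r=2$.
\vspace{.3cm}

\noindent{\bf Example A.} Let $\lf=\F x\oplus\F y$ be the two-dimensional abelian Lie algebra, and let $c\in\F\setminus\{0,1\}$. (For $\F=\F_2$, carry out the construction over $\F_4$ and restrict scalars.) We construct a bimodule $M$ with $M^\lf\ne M_0$ and $\HL^1(\lf,M)=0$.

In $\F[z_1,z_2]$ we read monomials with a negative exponent as zero. Let $\partial_k$ be the linear operator that lowers the exponent of $z_k$ in each monomial by one. On $\widehat M:=\F[z_1,z_2]^3$ let $x$ and $y$ act from the left by $\partial_1$ and $\partial_2$ in each component, and from the right by
$$(f,p,q)\cdot x:=-(p,\partial_1p,\partial_1q),\qquad(f,p,q)\cdot y:=-(q,\partial_2p,\partial_2q).$$
The left operators commute with all four operators. Each $\lambda_u+\rho_u$ takes values in the first component, which is killed by the right action. So (\ref{bimod}) holds, and $\widehat M$ is an infinite-dimensional bimodule. It is the direct sum of the spaces $\widehat M_{ij}$, $i,j\ge0$, consisting of the elements
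$$[\alpha,\beta,\gamma]_{ij}:=(\alpha z_1^iz_2^j,\ \beta z_1^{i-1}z_2^j,\ \gamma z_1^iz_2^{j-1})\qquad(\alpha,\beta,\gamma\in\F).$$
The left actions of $x$ and $y$ lower $i$ and $j$, respectively, and
$$[\alpha,\beta,\gamma]_{ij}\cdot x=-[\beta,\beta,\gamma]_{i-1,j},\qquad[\alpha,\beta,\gamma]_{ij}\cdot y=-[\gamma,\beta,\gamma]_{i,j-1}.$$
Let $M:=\bigoplus M_{ij}$, where $M_{ij}$ consists of the elements $[\alpha,\beta,\gamma]_{ij}$ subject to the following conditions, and $M_{ij}=0$ for all pairs that are not listed:
$$\begin{array}{l|l}
(i,j)&\mbox{condition}\\\hline
\{0,1,2\}^2,\ (3,0),\ (0,3)&\mbox{none}\\
(4,0),\ (0,4)&\alpha=0\\
(3,1),\ (1,3)&\alpha=c\beta+(1-c)\gamma\\
(3,2),\ (2,3),\ (3,3)&\alpha=\beta=\gamma
\end{array}$$
Since $[1,1,1]$ satisfies the condition in the third row, $M$ is a subbimodule. Its dimension is $34$. The element $[1,0,0]_{22}$ lies in $M^\lf$. It does not lie in $M_0$, because $\lambda_x+\rho_x$ kills $M_{32}$ and $\lambda_y+\rho_y$ kills $M_{23}$.

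Let $g:\lf\to M$ be a cocycle, and let $p$ and $q$ be the first components of $g(x)$ and $g(y)$. The first components of the equations $u\cdot g(v)+g(u)\cdot v=0$ for $u,v\in\{x,y\}$ say that $g(u)=-(0,p,q)\cdot u$. The right action ignores the first component. So, to see that $g$ is a coboundary, it suffices to prove the following: if
$$m':=[\beta,\beta,\gamma]_{i-1,j}\in M\quad\mbox{and}\quad m'':=[\gamma,\beta,\gamma]_{i,j-1}\in M,$$
then $[\alpha,\beta,\gamma]_{ij}\in M$ for some $\alpha$. This is clear for the pairs in the first three rows of the table. For the others we may assume $i\ge j$, since interchanging $x$ and $y$ only replaces $c$ by $1-c$.
\begin{itemize}
\item For $(3,2)$ and $(3,3)$, the condition on $m''$ gives $\beta=\gamma$. Take $\alpha=\beta$.
\item For $(4,1)$, the condition on $m'$ gives $\beta=\gamma$, and that on $m''$ gives $\gamma=0$.
\item For $(i,0)$ with $i\ge5$, the condition on $m'$ gives $\beta=0$, and $[0,0,\gamma]_{i0}=0$.
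\item For $i=4$, $j\ge2$ we have $m''=0$, and for $i\ge5$, $j\ge1$ we have $m'=0$. In both cases $\beta=\gamma=0$.
\end{itemize}
In the last three cases take $\alpha=0$. Hence $\HL^1(\lf,M)=0$.
\vspace{.3cm}

\noindent{\bf Remark 1.} The proof of \cite[Theorem 4.4]{FW2} uses the cohomology of an ideal of codimension one as a direct summand of the cohomology of the kernel of restriction. The map constructed there only exhibits the corresponding cochain complex as a quotient of that kernel. We note that the nilpotent Leibniz algebra studied by Abdurasulov and Adashev \cite{AA} has adjoint cohomology $\HL^1=0$ and $\HL^2\ne0$. Its adjoint bimodule satisfies $M^\lf=M_0$, so it is not a counterexample to that theorem.
\vspace{.3cm}

\noindent{\bf Remark 2.} If $M$ is not split and $\lf$ is not of Golod type, we do not know whether part (c) of Theorem \ref{main} can be improved to non-vanishing in all large degrees. We also leave open whether the assertion of \cite[Corollary 4.6]{FW2} on adjoint cohomology holds in every degree for non-Lie Leibniz algebras.


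\section{Applications}\label{appl}

For symmetric and anti-symmetric bimodules, Dixmier's alternative holds with his original hypothesis.

\begin{cor}\label{alt}
Let $\lf$ be nilpotent, and let $M$ be a symmetric or anti-symmetric $\lf$-bimodule. If $M$ has no trivial composition factor, then $M$ is acyclic. Otherwise $\HL^n(\lf,M)\ne0$ for every $n\ge0$, and for $r\ge2$ the dimensions grow exponentially. In particular, the adjoint Leibniz cohomology of a nilpotent Lie algebra of dimension at least two grows exponentially.
\end{cor}

\begin{proof}
The complex $K$ is $M$ in degree $0$ or $\Hom_\F(\lf,M)$ in degree $1$. Up to multiplicity, the latter has the same composition factors as $M$. So the assertions in positive degrees follow from Proposition \ref{compare} and Theorem \ref{main}\,(a). If $M$ has a trivial composition factor, then $M^\nil$ contains a non-zero trivial subbimodule, and so $\HL^0(\lf,M)=M^\lf\ne0$.
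\end{proof}

The vanishing part of Corollary \ref{alt} is contained in \cite[Theorem 4.2]{FW2}. The next result answers the question on periodic cohomology in \cite[Section 4]{FW2} for nilpotent algebras.

\begin{cor}
For a nilpotent Leibniz algebra $\lf$ the following statements are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\dim_\F\lf/\lf\lf=1$, i.e., $\lf$ is generated by one element.
\item[{\rm(ii)}] For every bimodule $M$, the dimension of $\HL^n(\lf,M)$ is independent of $n\ge1$.
\item[{\rm(iii)}] The sequence $(b_n)$ is eventually periodic.
\item[{\rm(iv)}] The sequence $(b_n)$ grows subexponentially.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\lf/\lf\lf\cong\gf/[\gf,\gf]$ and $\gf$ is nilpotent, (i) is equivalent to $r=1$. So (i) implies (ii) by Corollary \ref{constant}, and (iv) implies (i) by Theorem \ref{main}\,(a). The remaining implications are obvious.
\end{proof}

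Let $\nf=\F e\oplus\F f$ and $\af=\F h\oplus\F e$ be the Leibniz algebras whose only non-zero products of basis elements are $ff=e$ and $he=e$, respectively. The following was conjectured in \cite[Examples C and D]{FW2}, where it is verified in degrees one and two.

\begin{cor}
For every positive integer $n$ one has $\dim_\F\HL^n(\nf,\nf_\ad)=1$ and $\HL^n(\af,\af_\ad)=0$.
\end{cor}

\begin{proof}
Both algebras have $r=1$. By Corollary \ref{constant}, it suffices to compute $\HL^1$, the space of derivations modulo left multiplications. The derivations of $\nf$ are given by $f\mapsto\alpha f+\beta e$, $e\mapsto2\alpha e$, and the left multiplications are those with $\alpha=0$. The derivations of $\af$ are given by $h\mapsto0$, $e\mapsto\alpha e$, and all of them are left multiplications.
\end{proof}

We conclude with an illustration of Theorem \ref{golod}.
\vspace{.3cm}

\noindent{\bf Example B.} Let $\gf$ be the three-dimensional Heisenberg algebra over a field of characteristic zero. Then $p_\F(t)=1+2t+2t^2+t^3$ and $p_\gf(t)=1+4t+5t^2+2t^3$. By Poincar\'e duality, $p_{\gf^*}(t)=2+5t+4t^2+t^3$. Hence $\Delta(t)=1-3t^2-3t^3-t^4$, and
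\begin{align*}
\sum_n\dim_\F\HL^n(\gf,\F)\,t^n&=\frac{1+t+t^2}{1-t-2t^2-t^3}=1+2t+5t^2+10t^3+22t^4+\cdots,\\
\sum_n\dim_\F\HL^n(\gf,\gf_\ad)\,t^n&=\frac{1+3t+2t^2}{1-t-2t^2-t^3}=1+4t+8t^2+17t^3+37t^4+\cdots.
\end{align*}


\end{document}
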